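# On the birational invariance of motivic principal value integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veys asked whether the motivic principal value integral of a multi-valued rational $n$-form is a birational invariant. He proved this for surfaces of nonnegative Kodaira dimension. We study the question in every dimension, modulo the classes of varieties of dimension at most $n-3$ and of uniruled varieties of dimension $n-2$. At this level we compute the difference between the integrals on two models. We show that it vanishes unless some model is covered by rational curves meeting the divisor of the form at most twice. In particular it vanishes on all non-uniruled varieties. For threefolds this gives birational invariance up to a rational function in the Lefschetz class.

## Introduction

**0.1.** Principal value integrals of multi-valued forms originate in the work of Langlands on orbital integrals [La]. They occur as residues of Igusa zeta functions, so their vanishing is closely tied to the monodromy conjecture [DJ][Ve2][BSZ]. Their motivic version is due to Veys [Ve1].

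Let $Y$ be a complete smooth variety of dimension $n$, and let $\omega^{1/d}$ be a multi-valued rational $n$-form on $Y$. Write $\operatorname{div}\omega^{1/d}=\sum_{i\in S}(\alpha_i-1)E_i$ with all $\alpha_i\neq1$. We call $Y$ *admissible* if this divisor has simple normal crossings and there are no logarithmic poles, i.e. all $\alpha_i\ne0$. Then
$$PV\int_Y\omega^{1/d}=L^{-n}\sum_{I\subset S}[E_I^\circ]\prod_{i\in I}\frac{L-1}{L^{\alpha_i}-1},$$
where $E_I^\circ=(\cap_{i\in I}E_i)\setminus(\cup_{\ell\notin I}E_\ell)$ and $L=[\mathbb A^1]$.

**0.2.** The form belongs to the function field, and the main question of [Ve1] is whether all admissible models give the same integral. Veys proved this for surfaces of nonnegative Kodaira dimension, and found counterexamples on ruled surfaces. In higher dimension, assuming the Minimal Model Program, he compared those admissible models that are log resolutions of the divisor of the form on a minimal model. Arbitrary admissible models are the subject of the questions in [Ve1, (2.8) and (3.10)].

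The obstacle is explained in [Ve1, (3.2)]. A weak factorization between two admissible models can pass through models with logarithmic poles, and on these the integral is undefined. In this paper we compute what is gained or lost in such a passage.

**0.3.** Let $\mathcal U$ be the module generated by the classes of varieties of dimension at most $n-3$ and of uniruled varieties of dimension $n-2$. The coefficients are rational functions in $L^{1/d}$; see (1.6). So $\mathcal U=0$ if $n=2$, and $\mathcal U$ consists of rational functions in $L^{1/d}$ if $n=3$.

We say that *the form $\omega^{1/d}$ is uniruled* if, on some normal crossings model, there is a free rational curve whose intersection number with the support of $\operatorname{div}\omega^{1/d}$ is at most $2$. This is much more restrictive than uniruledness of the variety.

**Theorem.** *Let $Y$ and $Y'$ be admissible models for $\omega^{1/d}$. Suppose that $\omega^{1/d}$ is not uniruled, or that $Y$ and $Y'$ are modifications of the same variety. Then*
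$$PV\int_Y\omega^{1/d}\equiv PV\int_{Y'}\omega^{1/d}\pmod{\mathcal U}.$$

The theorem applies to all forms in nonnegative Kodaira dimension, and its proof does not use minimal models. It also applies in Kodaira dimension $-\infty$ as soon as the divisor of the form is large enough. In terms of Hodge polynomials, the terms $u^pv^q$ with $|p-q|\ge n-2$ are then birational invariants.

Conversely, every ruled variety carries forms for which the conclusion fails (3.5). So at this level the obstruction comes from rational curves adapted to the form, and negative Kodaira dimension alone does not produce it.

**0.4.** This is a partial answer to Veys's question when $n\geq 3$, since we do not determine the remaining element of $\mathcal U$. For surfaces nothing is lost.

**0.5.** We follow each logarithmic pole through a weak factorization, from the blowing-up that creates it to the blowing-down that removes it. (Keeping account of exceptional divisors along a factorization is also the method of Lin and Shinder [LS].) The contribution of the pole is governed by the change of its normal bundle during this period. If the contribution is nonzero, we glue pieces of two models along the pole. This makes the normal bundle trivial on a line, and the line then moves.

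**0.6.** We work over $\mathbb C$, and $n\ge2$. In §1 we collect the birational geometry we need. In §2 we prove a formula for the difference of the two integrals, valid for every form. In §3 we deduce the theorem and give the counterexamples. There we also treat stringy invariants beyond the log terminal case.

## 1. Birational geometry

A general reference for (1.2) and (1.4) is [Ko].

**1.1.** We fix a function field $F$ of dimension $n$. A *model* is a complete smooth variety with function field $F$. Prime divisors on birational smooth varieties are identified when they define the same valuation.

We call an irreducible variety *large* if it has dimension $n-2$ and is not uniruled. We call it *small* if it has dimension at most $n-3$, or has dimension $n-2$ and is uniruled. For $n=2$ a point is large. For $n=3$ the large varieties are the non-rational curves.

**1.2. Lemma.** *Let $E$ be a complete smooth variety of dimension $n-1$.*

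(i) *A large prime divisor on $E$ appears on every complete smooth variety birational to $E$.*

(ii) *If $E$ is birational to $Z\times\mathbb P^1$, then every large prime divisor on $E$ dominates $Z$.*

(iii) *If moreover $Z$ is large, then every prime divisor dominating $Z$ is large, and all birational rulings of $E$ have the same general fibres.*

*Proof.* A divisor that is exceptional over a smooth variety is ruled, by Abhyankar's theorem [Ko, VI.1.2]. This gives (i).

For (ii), take $Z$ smooth and complete and apply (i). The prime divisors on $Z\times\mathbb P^1$ that do not dominate $Z$ are of the form $Z_1\times\mathbb P^1$, so they are not large.

For (iii), a variety with a dominant generically finite map to a non-uniruled variety is not uniruled. Also, the general fibre of any ruling of $E$ maps to a point of $Z$, since otherwise $Z$ would be uniruled. ∎

**1.3.** We fix a multi-valued form $\omega^{1/d}$, and put $\alpha(E):=1+\operatorname{ord}_E\omega^{1/d}$ for a prime divisor $E$. For a model $W$, let $D_W$ be the reduced divisor on $W$ whose components are the $E$ with $\alpha(E)\ne1$.

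We call $W$ a *normal crossings model* if $D_W$ has simple normal crossings. A blowing-up of such a model is *permissible* if its centre $B$ is smooth, irreducible, of codimension $c\ge2$, and has normal crossings with $D_W$. The result is again a normal crossings model, and the exceptional divisor $E_0$ satisfies
$$\alpha(E_0)=c+\sum_{E\supset B}(\alpha(E)-1).$$

Any two normal crossings models $Y,Y'$ are joined by a chain
$$Y=W_0\dashrightarrow W_1\dashrightarrow\cdots\dashrightarrow W_m=Y'\tag{$*$}$$
in which each step is a permissible blowing-up or the inverse of one, and each $W_h$ has a birational morphism to $Y$ or to $Y'$.

Indeed, choose a common dense open subset $U$ that avoids $D_Y$ and $D_{Y'}$. By [Hi], permissible blowing-ups outside $U$ turn its complement on both sides into a simple normal crossings divisor. Then apply the weak factorization theorem in its version for such divisors [AKMW, Theorem 0.3.1][Wł].

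**1.4.** A nonconstant morphism $f:\mathbb P^1\to W$ to a smooth variety is *free* if $f^*T_W$ is globally generated. Then $\deg f^*K_W\le-2$, the deformations of $f$ cover a dense subset of $W$, and a general deformation avoids any given closed subset of codimension at least $2$. The general member of a covering family of rational curves is free. See [Ko, II.3].

**Definition.** The form $\omega^{1/d}$ is *uniruled* if there exist a normal crossings model $W$ and a free $f:\mathbb P^1\to W$ with $\deg f^*\mathcal O(D_W)\le2$.

**1.5. Lemma.** *The form $\omega^{1/d}$ is not uniruled in each of the following cases.*

(i) *The models of $F$ are not uniruled; for instance, the Kodaira dimension is nonnegative.*

(ii) *On some projective normal crossings model $Y$, the divisor $K_Y+\frac12D_Y$ is pseudo-effective.*

(iii) *On some projective model $Y$, the divisor $D_Y$ is smooth and $K_Y+D_Y$ is big.*

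*Proof.* Case (i) is clear. In case (ii) put $\gamma=\frac12$. In case (iii) choose a rational $\gamma\in(0,1)$ such that $K_Y+\gamma D_Y$ is big. In both cases the pair $(Y,\gamma D_Y)$ is canonical.

Suppose that $W$ and $f$ are as in the definition. After deforming $f$ and blowing up away from its image, we may assume that $W$ is projective and has a birational morphism $\pi$ to $Y$. Then $K_W+\gamma D_W-\pi^*(K_Y+\gamma D_Y)$ is effective. So $K_W+\gamma D_W$ is pseudo-effective, and has nonnegative degree on $f$. But this degree is at most $-2+2\gamma<0$. ∎

**1.6.** Let $\Lambda$ be the localization of $\mathbb Z[L^{\pm1/d}]$ at the elements $L^{i/d}-1$, $i\ne0$, and put
$$\mathcal K:=K_0(\mathrm{Var}_{\mathbb C})\otimes_{\mathbb Z[L]}\Lambda .$$
The ring in which the integrals of [Ve1] are defined is a subring of $\mathcal K$. Let $\mathcal U\subset\mathcal K$ be the $\Lambda$-submodule generated by the classes of small varieties. From now on $\equiv$ means congruence modulo $\mathcal U$.

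Birational varieties of dimension $n-2$ have congruent classes. So do two smooth varieties of dimension $n-1$ related by a blowing-up with smooth centre.

For nonzero $a\in\frac1d\mathbb Z$ we put
$$\psi(a):=\frac{L-1}{L^a-1},\qquad \phi(a):=\psi(a)-1,\qquad \theta(a):=-\psi(a)\psi(-a).$$
Then $\phi(1)=0$, $\theta(1)=L$ and $\theta(-a)=\theta(a)$. A direct computation gives
$$\psi(a)+\psi(-a)=1-L,\tag{1}$$
$$\psi(a+b)\big(L-1+\psi(a)+\psi(b)\big)=\psi(a)\psi(b)\qquad\text{if }ab(a+b)\ne0.\tag{2}$$

## 2. Passing through logarithmic poles

**2.1.** Let $W$ be a normal crossings model, and let $E_i$, $i\in S$, be the components of $D_W$, with $\alpha_i=\alpha(E_i)$. If $W$ is admissible, inclusion–exclusion gives the familiar formula with closed strata
$$L^nPV\int_W\omega^{1/d}=\sum_{I\subset S}[\cap_{i\in I}E_i]\prod_{i\in I}\phi(\alpha_i).$$
The terms with $|I|\ge3$ lie in $\mathcal U$. We adopt the convention $\phi(0):=0$, and define for *every* normal crossings model
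$$\Phi(W):=[W]+\sum_i[E_i]\phi(\alpha_i)+\sum_{i<j}[E_i\cap E_j]\phi(\alpha_i)\phi(\alpha_j).$$
So $\Phi(W)\equiv L^nPV\int_W\omega^{1/d}$ when $W$ is admissible.

A large subvariety $B\subset W$ lies on at most two components of $D_W$. Its *exponents* are the values of $\alpha$ on these components, completed by $1$'s to an unordered pair $(a,b)$.

**2.2. Lemma.** *Let $W'\to W$ be a permissible blowing-up with centre $B$ and exceptional divisor $E_0$.*

(i) *If $B$ is small, then $\Phi(W')\equiv\Phi(W)$, and $E_0$ meets the other components of $D_{W'}$ only in small varieties.*

(ii) *If $B$ is large with exponents $(a,b)\ne(0,0)$, then*
$$\Phi(W')-\Phi(W)\equiv\begin{cases}0&\text{if }ab(a+b)\ne0,\\ \theta(b)[B]&\text{if }a=0,\\ \theta(a)[B]&\text{if }a+b=0.\end{cases}$$

(iii) *$W'$ contains a large subvariety with exponents $(0,0)$ if and only if $W$ does.*

*Proof.* Let $E_i'$ be the strict transform of $E_i$. Then $[E_i']\equiv[E_i]$. The components of $E_i'\cap E_j'$ are the strict transforms of the components of $E_i\cap E_j$ other than $B$.

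If $B\not\subset E_i$, the components of $E_0\cap E_i'$ are projective bundles with positive-dimensional fibres, hence small. If $B\subset E_i$, then $E_0\cap E_i'=\mathbb P(N_{B/E_i})$. This is small if $B$ is small, and isomorphic to $B$ if $B$ is large.

If $B$ is small, then $[W']-[W]$ and $[E_0]$ are multiples of $[B]$ by polynomials in $L$. This proves (i).

If $B$ is large, then $\alpha(E_0)=a+b$, and the description above gives
$$\Phi(W')-\Phi(W)\equiv[B]\Big(L+\phi(a+b)\big(1+L+\phi(a)+\phi(b)\big)-\phi(a)\phi(b)\Big).$$
When $ab(a+b)\neq0$, the bracket vanishes by (2). When $a=0$, it equals $(\phi(b)+1)(\phi(b)+L)$, which is $\theta(b)$ by (1). When $a+b=0$, it equals $L-\phi(a)\phi(-a)$, which is $\theta(a)$ by (1).

For (iii), the only large intersections that are created or destroyed come from a large centre. Such a centre, with exponents $(a,b)$, is replaced by intersections with exponents among $(a,a+b)$ and $(b,a+b)$. The pair $(0,0)$ occurs among these exactly when $(a,b)=(0,0)$. ∎

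**2.3.** Let now $Y$ and $Y'$ be admissible, and fix a chain $(*)$. By Lemma 2.2(iii), no $W_h$ contains a large subvariety with exponents $(0,0)$.

A *passage* is a prime divisor $E$ with $\alpha(E)=0$, together with a maximal interval $i\le h\le j$ such that $E$ appears on all these $W_h$. (One divisor can have several passages.) Since $Y$ and $Y'$ are admissible, $0<i\le j<m$. So $E$ is the exceptional divisor of a blowing-up $W_i\to W_{i-1}$ with centre $B$, and of a blowing-up $W_j\to W_{j+1}$ with centre $B'$. We write $E^{(h)}$ for the smooth divisor $E$ on $W_h$, and $N_h$ for its normal bundle.

Let $C$ be a large prime divisor on $E$. By Lemma 1.2(i) it appears on each $E^{(h)}$. A step between $W_i$ and $W_j$ is an isomorphism near the generic point of $C$, unless $C$ is its centre.

Suppose that $C$ has exponents $(0,b)$ and is blown up. Then $E$ is unchanged, and its normal bundle is twisted by $\mathcal O(-C)$. The exceptional divisor has $\alpha=b$ and meets $E$ along $C$. Hence the exponents $(0,b(C))$ of $C$ are the same on all $W_h$, $i\le h\le j$. We call $C$ *special* if $b(C)\ne1$, and *ordinary* if $b(C)=1$.

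Let $n_h(C)$ be the number of blowing-ups with centre $C$ between $W_i$ and $W_h$, minus the number of blowing-downs onto $C$. Put $n(C):=n_j(C)$. The bundles $N_h$ are canonically identified at the generic point of $E$, and under this identification
$$N_h=N_i\big(-n_h(C)\,C\big)\quad\text{near the generic point of }C.\tag{3}$$

**2.4. Lemma.** *Every passage is of one of the following two types.*

(I) *The centres $B$ and $B'$ are large and birational to each other, with the same exponents $(a,-a)$, $a\ne0$. The special divisors are sections of $E^{(i)}\to B$ with $b(C)=\pm a$. Moreover*
$$\sum_Cn(C)\deg(C/B)=0,\tag{4}$$
*where $C$ runs over all large prime divisors on $E$.*

(II) *The centres $B$ and $B'$ are small, and there are no special divisors.*

*Proof.* If $B$ is small, there are no special divisors by Lemma 2.2(i). If $B$ is large, its exponents are $(a,-a)$ with $a\ne0$, and at least one of them differs from $1$. The special divisors are then the one or two sections cut out by the components of $D_{W_{i-1}}$ that contain $B$. The same holds for $B'$. So the special divisors determine the type and, in type (I), the birational class and the exponents of both centres.

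In type (I), Lemma 1.2(iii) shows that a general fibre $l$ of $E^{(i)}\to B$ is also a general fibre of $E^{(j)}\to B'$. It also shows that the prime divisors dominating $B$ are exactly the large ones. Both $N_i$ and $N_j$ have degree $-1$ on $l$. So (3) implies (4). ∎

**2.5. Theorem.** *Let $Y$ and $Y'$ be admissible models for an arbitrary form $\omega^{1/d}$. For an ordinary divisor $C$ of a passage, put*
$$J(C):=\begin{cases}L[C]-\deg(C/B)\,\theta(a)[B]&\text{in type (I)},\\ L[C]&\text{in type (II)}.\end{cases}$$
*Then*
$$L^n\Big(PV\int_{Y'}\omega^{1/d}-PV\int_Y\omega^{1/d}\Big)\equiv\sum_{\text{passages}}\ \sum_{C\text{ ordinary}}n(C)\,J(C).$$

*Proof.* The left side is congruent to $\sum_h(\Phi(W_{h+1})-\Phi(W_h))$. By Lemma 2.2, a step contributes only if its centre is large and either its exceptional divisor is a logarithmic pole, or its centre lies on one. In each case the step belongs to exactly one passage.

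The two steps that create and remove a pole contribute $\theta(a)([B]-[B'])\equiv0$ in type (I), and nothing in type (II). The remaining steps of the passage contribute
$$\sum_Cn(C)\,\theta(b(C))\,[C].$$
For ordinary $C$ we have $\theta(b(C))=L$. Special divisors occur only in type (I), where $\theta(b(C))[C]\equiv\theta(a)[B]$. By (4), the sum of their $n(C)$ is $-\sum_{C\text{ ordinary}}n(C)\deg(C/B)$. ∎

## 3. Birational invariance

**3.1. Proposition.** *Suppose that $n(C)\ne0$ for some ordinary divisor $C$ of some passage. Then $\omega^{1/d}$ is uniruled, and $Y$ and $Y'$ are not modifications of a common variety.*

*Proof.* Reversing the chain changes the sign of $n(C)$, so we may assume $n(C)>0$. The numbers $n_h(C)$ start at $0$ and change by at most $1$ in each step. So there is an index $h$ with $n_h(C)=n(C)-1$. By (3),
$$N_h=N_j(C)\quad\text{near the generic point of }C.\tag{5}$$

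*Step 1: a line in $E$.* The divisor $E^{(j)}$ is a $\mathbb P^{c-1}$-bundle over $B'$, and $N_j$ is $\mathcal O(-1)$ on the fibres. Over a dense open subset of $B'$ we can trivialize this bundle so that the components of $D_{W_{j+1}}$ containing $B'$ cut out coordinate hyperplanes, while the other components are absent.

Consider the lines in the fibres through the point $q=(1:0:\dots:0)$. This point lies on all coordinate hyperplanes but one. If at least two components of $D_{W_j}-E^{(j)}$ pass through $q$, let $\widetilde W$ be the blowing-up of their intersection. Otherwise put $\widetilde W:=W_j$. Then $\widetilde W$ is a normal crossings model. The centre is transversal to $E^{(j)}$, so the strict transform $\widetilde E$ of $E^{(j)}$ is also its pull-back.

The strict transforms of our lines are the fibres of a birational ruling of $\widetilde E$. A general one, $l$, is a smooth rational curve, free in $\widetilde E$, with
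$$\widetilde E\cdot l=-1,\qquad (D_{\widetilde W}-\widetilde E)\cdot l\le2.\tag{6}$$
By Lemma 1.2(ii), $C$ dominates the base of this ruling, and the projection is generically étale. So $l$ meets $C$ transversally at a point $p$ that is general on $C$.

*Step 2: gluing two models.* The birational map $\widetilde W\dashrightarrow W_h$ is an isomorphism near each point of $\widetilde E\setminus\Sigma$, for some proper closed subset $\Sigma\subset\widetilde E$. Since $p$ is general on $C$, the following hold near $p$:

- $\Sigma$ is contained in $C$;
- the map $\widetilde E\dashrightarrow E^{(h)}$ is an isomorphism, and the normal bundles are related as in (5);
- $E$ is the only component of $D_{\widetilde W}$, and the only component of $D_{W_h}$.

Choose small concentric discs $\Delta_1\Subset\Delta_2$ around $p$ in $l$. The birational map identifies analytic neighbourhoods of the closed annulus $\overline\Delta_2\setminus\Delta_1$ in $\widetilde W$ and in $W_h$. We use it to glue a neighbourhood of $l\setminus\overline\Delta_1$ in $\widetilde W$ to a neighbourhood of $\Delta_2$ in $W_h$. After shrinking around the compact curve $l$, we obtain a Hausdorff complex manifold $V$ containing $l$.

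The divisors $D_{\widetilde W}$ and $D_{W_h}$ glue to a divisor $D_V$. The two copies of $E$ glue to a smooth divisor $E_V$, isomorphic to a neighbourhood of $l$ in $\widetilde E$. By (5), the gluing raises the degree of the normal bundle on $l$ by $1$. So (6) becomes
$$E_V\cdot l=0,\qquad D_V\cdot l\le2.$$
The exact sequence
$$0\to T_{\widetilde E}|_l\to T_V|_l\to\mathcal O_l\to0$$
now shows that $T_V|_l$ is globally generated.

*Step 3: moving the line.* The normal bundle of $l$ in $V$ is globally generated and has vanishing $H^1$. By Kodaira's theorem [Kd], the deformations $l_s$ of $l$ in $V$ form a smooth family, whose evaluation map to $V$ is a submersion near $l$.

Let $W$ be a normal crossings model dominating $\widetilde W$ and $W_h$. The morphisms from $W$ to these two models are isomorphisms over the complements of closed subsets of codimension at least $2$. Their inverses glue to a local biholomorphism $g:V\setminus T\to W$, where $T$ is a closed analytic subset of codimension at least $2$. On $V\setminus T$ we have $g^*D_W=D_V$.

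A general $l_s$ close to $l$ avoids $T$. So $g$ restricts to a holomorphic, hence algebraic, map $f:\mathbb P^1\cong l_s\to W$. The bundle $f^*T_W\cong T_V|_{l_s}$ is globally generated, and $\deg f^*\mathcal O(D_W)=D_V\cdot l\le2$. Thus $\omega^{1/d}$ is uniruled.

Finally, suppose that $Y$ and $Y'$ are modifications of a variety $X$. Then all the models above map to $X$, and so does $V$. The curve $l$ maps to a point of $X$, because it is contracted in $W_{j+1}$. The nearby $l_s$ then map into an affine neighbourhood of this point, so they are contracted too. Hence the birational morphism $W\to X$ contracts the free curve $f$ and its deformations. This is impossible, since these cover a dense subset of $W$. ∎

**3.2. Theorem.** *Let $Y$ and $Y'$ be admissible models for $\omega^{1/d}$. Suppose that*

(a) *$\omega^{1/d}$ is not uniruled, or*

(b) *$Y$ and $Y'$ are modifications of the same variety.*

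*Then $PV\int_Y\omega^{1/d}-PV\int_{Y'}\omega^{1/d}\in\mathcal U$.*

*Proof.* By Proposition 3.1, all coefficients $n(C)$ in Theorem 2.5 vanish. ∎

Modulo $\mathcal U$, case (a) answers both questions of [Ve1, (3.10)] affirmatively. Case (b) does the same for both questions of [Ve1, (2.8)] on complete varieties.

**3.3.** The Hodge polynomial extends to $\mathcal K$, with $L^{1/d}\mapsto(uv)^{1/d}$. Giving $u$ degree $1$ and $v$ degree $-1$ grades the target ring, and the image of $\Lambda$ has degree $0$. Let $H_r$ denote the part of degree $r$ of the Hodge polynomial.

The class of a small variety is an integer combination of classes of smooth projective small varieties. These have $h^{p,q}=0$ for $|p-q|\ge n-2$, because a uniruled variety has no nonzero regular form of top degree. So $H_r$ vanishes on $\mathcal U$ for $|r|\ge n-2$.

**3.4. Corollary.** *Suppose that $\omega^{1/d}$ is not uniruled, for instance that one of the conditions of Lemma 1.5 holds. Let $Y$ run over the admissible models.*

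(i) *For $|r|\ge n-2$, the element $H_r\big(PV\int_Y\omega^{1/d}\big)$ does not depend on $Y$.*

(ii) *If $n=2$, then $PV\int_Y\omega^{1/d}$ does not depend on $Y$.*

(iii) *If $n=3$, then $PV\int_Y\omega^{1/d}$ does not depend on $Y$, up to adding a rational function in $L^{1/d}$.*

Part (ii) contains [Ve1, Theorem 3.6]. It also covers, for example, all forms on $\mathbb P^2$ whose divisor has simple normal crossings and support of degree at least $6$.

**3.5.** We now show that hypothesis (a) cannot be dropped on any ruled variety. The example of [Ve1, (3.4)] is the case $S=\mathbb P^1$, $\eta=dx$, $e=2$ of the following forms.

**Proposition.** *Let $S$ be a smooth projective variety of dimension $n-1$, admissible for a multi-valued form $\eta$. Let $e\ge2$ be an integer, and consider on $S\times\mathbb P^1$ the form*
$$\omega^{1/d}=t^{1/e}\,\frac{dt}t\wedge\eta .$$
*Its integral on $S\times\mathbb P^1$ is zero. There is another admissible model on which its integral does not lie in $\mathcal U$.*

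*Proof.* Put $a=1/e$. The integral on the product has the factor $(L-1)+\psi(a)+\psi(-a)$, which is zero by (1).

Let $Z$ and $Z'$ be general members of a sufficiently ample linear system on $S$, so that $h^{n-2,0}(Z)>0$. Choose a rational function $\rho$ with divisor $Z-Z'$, and put $\tau:=t\rho^e$. Then
$$\omega^{1/d}=\tau^a\,\frac{d\tau}\tau\wedge\rho^{-1}\eta ,$$
and the only logarithmic pole of $\rho^{-1}\eta$ is $Z$.

In $S\times\mathbb P^1_\tau$, blow up $Z\times\{1\}$ and contract the strict transform of $Z\times\mathbb P^1$. This gives a $\mathbb P^1$-bundle $Y\to S$. If $z$ is a local equation of $Z$, then $w=z/(\tau-1)$ is a fibre coordinate on $Y$, and
$$\tau^a\,\frac{d\tau}\tau\wedge\frac{dz}z=-(w+z)^{a-1}\,w^{-a-1}\,dw\wedge dz .$$
So the preimage of $Z$ is not part of $D_Y$. The sections $\tau=0$ and $\tau=\infty$, which have $\alpha=a$ and $\alpha=-a$, cross transversally above $Z$. Hence $Y$ is admissible.

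The fibres over $S\setminus Z$ contribute zero, as before. Each fibre over $Z$ consists of an affine line and one point lying on both sections. Therefore
$$L^nPV\int_Y\omega^{1/d}\equiv\big(L-\theta(a)\big)[Z].$$
Here $\theta(1/e)=L^{1/e}(1+L^{1/e}+\dots+L^{(e-1)/e})^2\ne L$. So $H_{n-2}$ of the right side is nonzero, and it does not lie in $\mathcal U$. ∎

Every smooth projective $S$ carries a form $\eta$ as required. Write $2K_S\sim A_1-A_2$ with $A_1,A_2$ general very ample divisors, and take $\eta$ with divisor $\frac12(A_1-A_2)$.

**3.6.** *Remark.* Let $X$ be a complete normal $\mathbb Q$-Gorenstein variety. If all log discrepancies on a log resolution of $X$ are nonzero, Batyrev's formula for the stringy invariant [Ba] still makes sense. Veys asked whether it is then independent of the resolution [Ve3]; see [Ve4] for surfaces.

Our argument shows that it is independent modulo $\mathcal U$, in every dimension. Take $\alpha(E)$ to be the log discrepancy of $E$ over $X$, and use only models over $X$. The formula for $\alpha(E_0)$ in (1.3) remains valid, and it is the only property of $\alpha$ used in §2 and in Proposition 3.1.

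**3.7.** Theorem 2.5 gives no information inside $\mathcal U$. The reason is that small divisors on a logarithmic pole need not survive a passage, so Lemma 1.2(i) has no analogue for them. In particular, we do not decide whether the rational function in Corollary 3.4(iii) always vanishes for non-uniruled threefolds.
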